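\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\teta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\dual}[1]{\langle #1\rangle}
\newcommand{\calG}{\mathcal G}
\newcommand{\EE}{\mathbb E}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}~~}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp conditions for the boundedness of energy solutions to the Penrose-Fife model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which initial data of finite energy produce a bounded temperature in the conserved and non-conserved Penrose-Fife systems with no-flux boundary conditions, in dimension $d=2,3$. The temperature is eventually bounded if and only if its initial potential is bounded. It is bounded for all positive times if and only if an elliptic inequality, involving only its initial value, is solvable. In the critical case of data in $L^d$ we prove an $L^\infty$-estimate whose exponential rate is optimal.
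\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35B40, 35B65, 35K67, 80A22.

\section{Introduction}

The model of Penrose and Fife \cite{PF} describes phase changes in a binary material in terms of the absolute temperature $\teta$ and an order parameter $\chi$. The energy balance
\begin{equation}\label{intro}
 \teta_t+\Delta\teta^{-1}=-\chi_t
\end{equation}
is coupled with an equation for $\chi$ of Allen-Cahn type (the {\sl non-conserved} model) or of Cahn-Hilliard type (the {\sl conserved} model). The diffusivity $\teta^{-2}$ is singular at zero and degenerate at infinity. Two-sided bounds on $\teta$ are therefore the key to any regularity theory; see, e.g., \cite{PW}.

We consider no-flux conditions for all unknowns in a bounded domain of $\mathbb R^d$. Well-posedness in this setting was studied in \cite{KK,CGRS}. Schimperna, Segatti and Zelik \cite{SSZ} extended it to all data of finite energy, using the framework of \cite{DK}. They proved that the temperature is always bounded away from zero for positive times, and that it is bounded from above if $\teta_0\in L^{3+\eps}$. They left the case $\teta_0\in L^3$ open, and remarked that a delayed regularization of more singular data was not expected in a bounded domain.

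To our knowledge, the restriction $\teta_0\in L^p$ with $p>d$ has not been removed since. It appears in \cite{SSZ2}, where the heat equation is studied with Neumann or dynamic boundary conditions and the optimality of the restriction is posed as an open problem. It also appears in the Harnack inequalities of Iacobelli, Patacchini and Santambrogio \cite{IPS}. The exponent $d$ is the value for $m=-1$ of the critical exponent $p_c=d(1-m)/2$ of the fast diffusion equation $\teta_t=\Delta(\teta^m/m)$. For the Cauchy problem with small positive $m$, smoothing holds above $p_c$ and fails below it, while the Marcinkiewicz space of exponent $p_c$ is the setting of finite time extinction and delayed boundedness; see \cite{Va,BV} and the recent paper \cite{BPQ}. Waiting times also occur for the inverse mean curvature flow, which has the same kind of diffusion as \eqref{intro}; for convex hypersurfaces they were computed by Choi and Hung \cite{CH}.

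In this paper we replace the summability assumption of \cite{SSZ} by necessary and sufficient conditions. Our first result is that the temperature becomes bounded in finite time {\sl if and only if} the potential $(1-\Delta)^{-1}\teta_0$ is bounded. In that case it enters, after a time proportional to the supremum of the potential, a range which depends only on the energy. Hence delayed regularization does occur, and the critical exponent for asymptotic boundedness is $d/2$ rather than $d$. Our second result characterizes the data for which the temperature is bounded {\sl immediately}. The condition involves only $\teta_0$, and it is satisfied by some singular measures. Our third result settles the critical case: the estimate of \cite{SSZ} holds for $\teta_0\in L^d$, with a bound at time $\tau$ of exponential order $\tau^{-d/2}\|\teta_0\|_{L^d}^d$. This order is optimal, and immediate boundedness fails in weak $L^d$.

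The proofs are based on the function $W(t)=\int_0^t\teta^{-1}$, which solves an elliptic equation. When $\chi_t=0$, the B\'enilan-Crandall inequality \cite{BC} gives $\teta W\le 2t$, so a lower bound on $W$ is an upper bound on $\teta$. The idea of combining that inequality with potentials is taken from the Green function method of Bonforte and V\'azquez \cite{BV2}. In our system the source term destroys the homogeneity on which \cite{BC} relies, and we estimate $\teta W$ by a De Giorgi iteration instead. A truncation argument for a similar product was used for the inverse mean curvature flow by Huisken and Ilmanen \cite{HI}. We then bound $W$ from both sides by means of a singular elliptic problem. Our results concern the temperature only: the separation of $\chi$ from the pure phases in the three-dimensional conserved model, also mentioned as open in \cite{SSZ}, is not addressed.

Section~\ref{sec:main} contains the assumptions and the statements, and Section~\ref{sec:proofs} the proofs.

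\section{Main results}\label{sec:main}

Throughout, $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is bounded, connected and smooth, and $|\Omega|=1$. We write $H=L^2(\Omega)$, $V=H^1(\Omega)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\dual{\cdot,\cdot}$ for the duality between $V'$ and $V$. Inequalities in $V'$ are tested with nonnegative functions, and infima and suprema over $\Omega$ are essential ones. The Neumann Laplacian $A:V\to V'$ is given by $\dual{Ay,z}=\io\nabla y\cdot\nabla z$, and $\calG:=(1+A)^{-1}$.

For $z\in V$ let $J(z)=-\io\log(-z)$ if $z<0$ a.e.\ and $\log(-z)$ is summable, and $J(z)=+\infty$ otherwise. Let $J^*$ and $\partial J$ be its conjugate and its subdifferential in the duality between $V'$ and $V$. The heat equation is
\begin{equation}\label{heat}
 \teta_t+Au=-\chi_t,\qquad \teta\in\partial J(u),
\end{equation}
where the inclusion is the relaxed form of $\teta=-1/u$. It is coupled either with
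\begin{equation}\label{nc}
 \chi_t+A\chi+b(\chi)-\chi=u
\end{equation}
or with
\begin{equation}\label{co}
 \chi_t+Aw=0,\qquad w=A\chi+b(\chi)-\chi-u .
\end{equation}
The function $b$ is nondecreasing and locally Lipschitz on an open interval $I\ni0$, with $b(0)=0$, and both $b(r)\operatorname{sign}r$ and $b'(r)$ tend to $+\infty$ at the ends of $I$. We set $\widehat b(r)=\int_0^rb$. The initial data satisfy
\begin{equation}\label{data}
 \teta_0\in V',\quad J^*(\teta_0)<\infty,\qquad \chi_0\in V,\quad \widehat b(\chi_0)\in L^1(\Omega),
\end{equation}
and $\io\chi_0\in I$ in the conserved case. Thus the initial value $\EE_0$ of the energy
\[
 \mathcal E(\teta,\chi)=\dual{\teta,1}+J^*(\teta)+\io\Big(\chi+\frac12|\nabla\chi|^2+\widehat b(\chi)-\frac12\chi^2\Big)
\]
is finite. These assumptions are in force in the whole paper, and every statement applies to both models. The letter $c$ denotes positive constants depending only on $\Omega$. The letter $Q$ denotes constants $\ge1$ depending only on $\Omega$, $b$ and an upper bound for $\EE_0$. Both may change from line to line.

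We shall use the following results of \cite{SSZ}.

\begin{theorem}[\cite{SSZ}]\label{known}
There is a unique solution, called the energy solution, such that for all $T>0$
\begin{gather*}
 \teta\in H^1(0,T;V'),\qquad u\in L^2(0,T;V),\qquad b(\chi)\in L^2(0,T;H),\\
 \chi\in H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega)).
\end{gather*}
It has the following properties.

{\rm(a)} The energy is nonincreasing, and
\begin{equation}\label{apriori}
 \sup_{t\ge0}\big(\|\chi(t)\|_V+\|u\|_{L^2(t,t+1;V)}\big)
 +\int_0^\infty\big(\|\chi_t\|_{V'}^2+\min\{t,1\}\|\chi_t\|_V^2\big)\,dt\le Q .
\end{equation}

{\rm(b)} For $0<S<T$, $u$ belongs to $L^\infty((S,T)\times\Omega)\cap L^\infty(S,T;V)\cap H^1(S,T;H)$. Moreover, $|u|\le Q$ for $t\ge2$.

{\rm(c)} If $\teta_0\in L^p(\Omega)$ with $p>3$, then $\teta=-1/u$ and $\teta\in L^\infty((S,\infty)\times\Omega)$ for all $S>0$.

{\rm(d)} The data $((1+A/n)^{-1}\teta_0,\chi_0)\in V\times V$ have energy at most $\EE_0$, and the corresponding solutions satisfy $u_n\to u$ weakly in $L^2(0,T;V)$.
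\end{theorem}

In the numbering of the arXiv version, these are Theorems 2.3, 2.4, 2.6, 2.7 and Remark 2.5 of \cite{SSZ}, with the estimates of Sections 3.1 and 3.2 there. The $H^1$-regularity in (b) follows from the bound on $u_t/u$ in the ``second estimate'' and from the boundedness of $u$.

We define the {\sl waiting time} and the {\sl initial potential} by
\[
 T_*:=\inf\{t\ge0:\ \teta(t)\in L^\infty(\Omega)\}\in[0,\infty],\qquad P_0:=\calG\teta_0 .
\]
By uniqueness and (c), $\teta\in L^\infty((\tau,\infty)\times\Omega)$ for every $\tau>T_*$. The first theorem gives pointwise estimates for all energy solutions, and decides when $T_*$ is finite.

\begin{theorem}[Asymptotic boundedness]\label{th:asy}
For every $t>0$,
\begin{align}
 -u(x,t)&\ge 1/Q &&\text{for a.e. $x$ such that } t\ge Q(1+P_0(x)),\label{point}\\
 \calG\teta(t)&\ge P_0-Q(1+t) &&\text{a.e. in }\Omega.\label{persist}
\end{align}
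Consequently, $T_*<\infty$ if and only if $P_0\in L^\infty(\Omega)$. In this case
\begin{equation}\label{absorb}
 1/Q\le\teta(t)\le Q\qquad\text{for all } t\ge Q(1+\|P_0\|_\infty).
\end{equation}
Otherwise, $\teta(t)\notin L^p(\Omega)$ for every $t\ge0$ and every $p>d/2$.
\end{theorem}

\begin{remark}
The potential is bounded whenever $\teta_0\in L^p(\Omega)$ with $p>d/2$. It is unbounded for a datum equal to $|x-x_0|^{-2}\big|\log|x-x_0|\big|^{d-4}$ near a point $x_0\in\Omega$ and to $1$ elsewhere, which satisfies \eqref{data} and belongs to $L^{d/2}(\Omega)$. Also, \eqref{persist} gives $\|\teta(t)\|_\infty\ge\|P_0\|_\infty-Q(1+t)$. Hence the linear dependence of the entrance time in \eqref{absorb} on $\|P_0\|_\infty$ is optimal.
\end{remark}

We next decide when $T_*=0$. Given $\mu\in V'$ and $\eps>0$, we call $Z$ an {\sl $\eps$-barrier for $\mu$} if
\begin{equation}\label{barrier}
 Z\in V,\qquad \inf Z>0,\qquad \mu+AZ\le\frac{\eps}{Z}\quad\text{in }V'.
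\end{equation}
When equality holds, $\eps/Z$ is a bounded solution of one implicit Euler step of length $\eps$ for $\teta_t+\Delta\teta^{-1}=0$, starting from $\mu$.

\begin{theorem}[Instantaneous boundedness]\label{th:inst}
$T_*=0$ if and only if $\teta_0$ has an $\eps$-barrier for every $\eps>0$. In particular, this property does not depend on $\chi_0$, on $b$, or on the choice between \eqref{nc} and \eqref{co}.
\end{theorem}

Our last theorem describes the critical summability class.

\begin{theorem}[The critical exponent]\label{th:crit}
{\rm(a)} If $\teta_0\in L^d(\Omega)$, then for every $\tau\in(0,1]$
\begin{equation}\label{critical}
 \|\teta\|_{L^\infty((\tau,\infty)\times\Omega)}\le Q\,\tau^{-146}\exp\big(c\,\tau^{-d/2}\|\teta_0\|_d^d\big).
\end{equation}

{\rm(b)} There are $\kappa,E>0$ with the following property. For every sufficiently small $\tau>0$ there is a sequence of smooth data with $\EE_0\le E$ and $\|\teta_0\|_d\to\infty$, along which
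\[
 \|\teta\|_{L^\infty((\tau,\infty)\times\Omega)}\ge\exp\big(\kappa\,\tau^{-d/2}\|\teta_0\|_d^d\big).
\]

{\rm(c)} If $\teta_0\in L^1(\Omega)$ and $M^d|\{\teta_0>M\}|\to0$ as $M\to\infty$, then $T_*=0$. If $\teta_0\ge a|x-x_0|^{-1}$ near some $x_0\in\Omega$, with $a>0$, then $T_*>0$.
\end{theorem}

The power $146$ in \eqref{critical} has not been optimized.

\begin{remark}\label{rem:ex}
For $\teta_0=|x-x_0|^{-\gamma}$ we obtain $T_*=0$ if $0\le\gamma<1$, and $0<T_*<\infty$ if $1\le\gamma<2$. In general, however, the vanishing of $T_*$ depends on the shape of the singularity and not only on its size. Let $\teta_0=1+\mathcal H^{d-1}|_\Sigma$. If $\Sigma\subset\Omega$ is a smooth closed hypersurface, then $T_*=0$. If $d=2$ and $\Sigma$ consists of two segments crossing orthogonally, then $T_*>0$. Both claims are checked at the end of the paper.
\end{remark}

\section{Proofs}\label{sec:proofs}

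The phase equation enters only through Theorem~\ref{known}, so the two models are treated together.

\subsection{Preliminary estimates}

We set $v=-u>0$, $f=-\chi_t$, and
\[
 W(t)=\int_0^tv,\qquad F(t)=\int_0^tf=\chi_0-\chi(t),\qquad F^*(t)=\int_0^t|f|,\qquad \omega(t)=\inf_\Omega W(t).
\]
The functions $W$, $F^*$ and $\omega$ are nondecreasing in time. Equation \eqref{heat} reads $\teta_t=Av+f$, so that
\begin{equation}\label{integrated}
 \teta(t)=\teta_0+F(t)+AW(t)\qquad\text{in $V'$, for all }t\ge0 .
\end{equation}
By \eqref{apriori},
\begin{equation}\label{basic}
 \|F(t)\|_6\le Q,\qquad \|W(t)\|_V\le Q(\sqrt t+t).
\end{equation}
Moreover, $\|f\|_4\le c\|f\|_{V'}^{1/8}\|f\|_V^{7/8}$. H\"older's inequality with exponents $2$, $16$, $16/7$ then gives, for $t\le1$,
\begin{equation}\label{Fstar}
 \|F^*(t)\|_4\le c\Big(\int_0^ts^{-7/8}ds\Big)^{\frac12}\Big(\int_0^t\|f\|_{V'}^2ds\Big)^{\frac1{16}}\Big(\int_0^ts\|f\|_V^2ds\Big)^{\frac7{16}}\le Qt^{1/16}.
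\end{equation}

We call a solution {\sl regular} if $\teta_0\in V$. By Theorem~\ref{known}(b),(c), for a regular solution $\teta=1/v$, and both $\teta$ and $v$ are bounded and belong to $H^1(S,T;H)$ for $0<S<T$. This justifies the computations below.

\step{Order properties}
Let $0\le\zeta\in V$ and $\lambda>0$. The definition of $J^*$ gives $J^*(\teta)\ge-\dual{\teta,1+\lambda\zeta}$ and $J^*(\teta)\ge-\lambda\dual{\teta,1}+\log\lambda$. Letting $\lambda\to\infty$, and also taking $\lambda=1/2$ and using the energy bound, we find
\begin{equation}\label{mass}
 \teta(t)\ge0,\qquad 0<\dual{\teta(t),1}\le Q\qquad\text{for all }t\ge0 .
\end{equation}
Next, $\teta\in\partial J(-v)$ implies $\lambda\dual{\teta,\zeta}\ge\io\log(1+\lambda\zeta/v)$. We divide by $\lambda$ and let $\lambda\to0$. Then we take $\zeta=1$ and use Jensen's inequality. For a.e.\ $t$ this yields
\begin{equation}\label{order}
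 \dual{\teta,\zeta}\ge\io\frac\zeta v,\qquad \io v\ge\frac1Q .
\end{equation}
If $\inf v>0$, then $J$ is differentiable at $-v$ along bounded directions, and hence $\teta=1/v$. Since $\teta\in C([0,\infty);V')$ and $v\in C((0,\infty);H)$, the identity $\teta(t)=1/v(t)$ holds at every point of a nondegenerate time interval on which $v$ is bounded away from zero.

\step{Linear tools}
The semigroup $e^{-sA}$ preserves positivity and constants. For $0<s\le1$ and $1\le q\le\infty$,
\begin{equation}\label{semigroup}
\begin{gathered}
 \|e^{-sA}g\|_\infty\le cs^{-d/(2q)}\|g\|_q,\\
 s^{1/2}\|\nabla e^{-sA}g\|_\infty+s\|Ae^{-sA}g\|_\infty\le cs^{-d/8}\|g\|_4 .
\end{gathered}
\end{equation}
These are standard; see \cite[Lemma 1.3]{Wi}, and use analyticity for the last term. The heat kernel tends uniformly to $1$ as $s\to\infty$, so that $\calG z\ge c\io z$ for $z\ge0$. We also use that $\calG$ preserves order on $V'$ and maps $L^p(\Omega)$ continuously into $L^\infty(\Omega)$ for $p>d/2$, and that
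\begin{equation}\label{sobolev}
 \|z\|_6\le c\|\nabla z\|_2\qquad\text{if $z\in V$ and }|\{z\ne0\}|\le1/2 .
\end{equation}

\begin{lemma}\label{lem:stamp}
Let $0\le z\in V$, $g\in H$ and $\eps\ge0$ satisfy
\[
 \|\nabla(z-k)_+\|_2^2\le\eps|\{z>k\}|+\io g\,(z-k)_+\qquad\text{for all }k\ge0 .
\]
Then $\|z\|_\infty\le c(\|z\|_1+\sqrt\eps+\|g\|_2)$.
\end{lemma}

\begin{proof}
Let $m(k)=|\{z>k\}|$ and $D=\sqrt\eps+\|g\|_2$. For $k\ge2\|z\|_1$ we have $m(k)\le1/2$, so \eqref{sobolev} and H\"older's inequality give $\|(z-k)_+\|_6\le cD\,m(k)^{1/3}$. Hence $m(k')\le(cD/(k'-k))^6m(k)^2$ for $k'>k$. By Stampacchia's lemma \cite[Lemme 4.1]{St}, $m(2\|z\|_1+cD)=0$.
\end{proof}

\begin{lemma}\label{lem:small}
For $0\le t\le1$ we have $\|W(t)\|_\infty\le Qt^{1/16}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{known}(d) it suffices to consider regular solutions. Let $k\ge0$, and let $\beta$ be a smooth convex function vanishing on $(-\infty,k]$, with $\beta'\le1$ and $\beta''$ bounded. We test \eqref{integrated} by $\beta'(W)^2v$. Since $\beta'\beta''v|\nabla W|^2\ge0$, $\teta v=1$ and $\teta_0\ge0$,
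\[
 \frac12\frac d{dt}\|\nabla\beta(W)\|_2^2\le\dual{AW,\beta'(W)^2v}\le|\{W>k\}|+\io F^*\,\partial_t\beta(W).
\]
We integrate in time, use the monotonicity of $W$ and $F^*$, and let $\beta(r)$ tend to $(r-k)_+$. This gives the hypothesis of Lemma~\ref{lem:stamp} with $z=W(t)$, $\eps=2t$ and $g=2F^*(t)$. The claim follows from \eqref{basic} and \eqref{Fstar}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:asy}}

The following estimate takes the place of the B\'enilan-Crandall inequality. The shift by $a$ serves to avoid the initial layer, in which $f$ is singular.

\begin{lemma}\label{lem:key}
For every energy solution, every $t>0$ and every $a\in(0,1]$,
\begin{equation}\label{key}
 W(t)\le a+Qa^{-96}(1+t)\,v(t)\qquad\text{a.e. in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Fix $T>0$. It is enough to prove that $W\le a+Qa^{-96}(1+T)v$ a.e.\ in $(0,T)\times\Omega$, since $v\in C((0,\infty);H)$. This inequality is preserved by weak convergence, so we may assume that the solution is regular. By Lemma~\ref{lem:small}, $W\le a$ up to the time $S=(a/Q)^{16}\le1$, and we may suppose $T>S$. By \eqref{apriori} and \eqref{basic}, the function $g=|f|+|F|/(1+t)$ satisfies
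\begin{equation}\label{Gamma}
 \Gamma:=1+\int_S^\infty\|g\|_6^2\,dt\le Q/S\le Qa^{-16}.
\end{equation}

\step{A truncated entropy inequality}
For $k\ge1$ we put
\[
 \ell=k+2t,\qquad \sigma=\frac{\teta(W-a)}{\ell},\qquad \phi=\Big(\frac{W-a}{\ell}-v\Big)_+=v(\sigma-1)_+ .
\]
Let $\Phi(r)=r-1-\log r$ for $r\ge1$, and $\Phi(r)=0$ for $r\le1$. Since $\teta W_t=1$,
\[
 \partial_t\Phi(\sigma)=\teta_t\phi+\frac1\ell\,\Phi'(\sigma)(1-2\sigma).
\]
On $\{\phi>0\}$ we have $\nabla v=\ell^{-1}\nabla W-\nabla\phi$. Testing the heat equation by $\phi$, and using \eqref{integrated} and $\teta_0\ge0$, we get
\begin{align*}
 \io\teta_t\phi+\|\nabla\phi\|_2^2&=\frac1\ell\dual{AW,\phi}+\io f\phi\\
 &=\frac1\ell\io(\teta-\teta_0-F)\phi+\io f\phi\le\frac1\ell\io(\sigma-1)_++\io g\phi .
\end{align*}
For $\sigma>1$ we have $\Phi'(\sigma)(1-2\sigma)+(\sigma-1)=-(\sigma-1)^2/\sigma\le0$. Therefore
\begin{equation}\label{entropy}
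 \frac d{dt}\io\Phi(\sigma)+\|\nabla\phi\|_2^2\le\io g\phi\quad\text{a.e. in }(S,T),\qquad \Phi(\sigma(S))=0 .
\end{equation}

\step{Iteration}
Let $m(k)$ be the essential supremum of $|\{\teta(W-a)>k+2t\}|$ over $t\in(S,T)$. It is nonincreasing in $k$, and Chebyshev's inequality, \eqref{basic} and \eqref{mass} give
\begin{equation}\label{cheb}
 m(k)\le k^{-1/2}\sup_{S<t<T}\big(\|\teta\|_1\|W\|_1\big)^{1/2}\le Q\big((1+T)/k\big)^{1/2}.
\end{equation}
If $m(k)\le1/2$, then by \eqref{sobolev}
\[
 \io g\phi\le\|g\|_6\|\phi\|_6\,m(k)^{2/3}\le\|\nabla\phi\|_2^2+c\|g\|_6^2\,m(k)^{4/3},
\]
and \eqref{entropy} yields $\sup_t\io\Phi(\sigma)\le c\Gamma m(k)^{4/3}$.

Take $K\ge1+T$ with $m(K)\le1/2$, and let $k_j=K(2-2^{-j})$, so that $k_j+2t\le4K$. On the set $\{\teta(W-a)>k_{j+1}+2t\}$, the function $\sigma$ corresponding to $k_j$ is at least $1+2^{-j-3}$. Since $\Phi(1+y)\ge y^2/4$ for $0\le y\le1$, we obtain
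\[
 m(k_{j+1})\le c\,\Gamma\,4^j\,m(k_j)^{4/3}.
\]
By induction, $m(k_j)\le 4^{-3j}m(K)$ provided that $c\,\Gamma\, m(K)^{1/3}\le4^{-3}$. By \eqref{cheb}, all these conditions on $K$ hold for $K=Q\Gamma^6(1+T)$. Hence $\teta(W-a)\le4K$ in $(S,T)\times\Omega$, and \eqref{Gamma} concludes the proof.
\end{proof}

Taking $a=\frac12\min\{1,\omega(t)\}$ in \eqref{key}, and recalling that $\omega$ is nondecreasing, we see that
\begin{equation}\label{omega}
 \omega(t)>0\quad\Longrightarrow\quad \teta(t)=\frac1{v(t)}\le Q(1+t)\min\{1,\omega(t)\}^{-97}.
\end{equation}

\step{Conclusion of the proof}
Applying $\calG$ to \eqref{integrated} gives
\begin{equation}\label{potential}
 W(t)+P_0=\calG W(t)+\calG\teta(t)-\calG F(t).
\end{equation}
By \eqref{basic} and \eqref{order}, we have $|\calG F|\le Q$ and $t/Q\le\calG W(t)\le Q(1+t)$. Since $W\ge0$, \eqref{persist} follows. Since $\calG\teta(t)\ge0$, we also have
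\[
 W(t)\ge t/Q_1-Q_1-P_0
\]
for a constant $Q_1$ of the same type as $Q$. At the points where $t\ge2Q_1(Q_1+1)(1+P_0(x))$ this gives $W-1\ge t/(2Q_1)$. Then \eqref{key} with $a=1$ gives \eqref{point}.

If $P_0$ is bounded, \eqref{absorb} follows from \eqref{point} and Theorem~\ref{known}(b). Conversely, if $\teta(t)\in L^p(\Omega)$ for some $t\ge0$ and $p>d/2$, then $\calG\teta(t)$ is bounded. By \eqref{persist}, so is $P_0\ge0$. \qed

\subsection{Proof of Theorem~\ref{th:inst}}

In view of \eqref{omega}, we have to relate the positivity of $\omega$ to the existence of barriers. We start with a lower bound for $W$.

\begin{lemma}\label{lem:lower}
Let $\tau>0$ and $\widetilde F=\tau^{-1}\int_0^\tau F$. If $Z$ is an $\eps$-barrier for $\teta_0+|\widetilde F|$ with $\eps\le4\tau/9$, then $W(\tau)\ge Z$.
\end{lemma}

\begin{proof}
Let $\widetilde W=\tau^{-1}\int_0^\tau W=\int_0^\tau(1-t/\tau)v\,dt$, so that $0<\widetilde W\le W(\tau)$ a.e. By the Cauchy-Schwarz inequality,
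\[
 \widetilde W\int_0^\tau\frac{dt}v\ge\Big(\int_0^\tau\sqrt{1-t/\tau}\,dt\Big)^2=\frac{4\tau^2}9 .
\]
Averaging \eqref{integrated} over $(0,\tau)$ and using \eqref{order}, we obtain
\[
 \dual{\teta_0+|\widetilde F|+A\widetilde W,\zeta}\ge\io\frac{\eps\zeta}{\widetilde W}\qquad\text{for all }0\le\zeta\in V .
\]
We choose $\zeta=(Z-\widetilde W)_+$ and subtract this from the inequality for $Z$. The result is $\|\nabla\zeta\|_2^2\le\eps\io(1/Z-1/\widetilde W)\zeta$, whose right hand side is negative unless $\zeta=0$.
\end{proof}

The next lemma shows that barriers are stable under perturbations in $L^4$. The perturbation is smoothed at the variable length scale $Z(x)$, and the resulting errors are absorbed by a convex correction.

\begin{lemma}\label{lem:pert}
There is $c_1>0$, depending only on $\Omega$, with the following property. Let $0\le\mu\in V'$, $0\le g\in L^4(\Omega)$, $N=c_1\|g\|_4$ and $\eps>0$. Let $Z\in V$ satisfy
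\[
 0<\inf Z\le\sup Z\le1,\qquad N\sup Z^{1/4}\le1/10,\qquad \mu+AZ\le\eps/Z+g .
\]
Then there is $\widehat Z\in V$ such that $Z\le\widehat Z\le2Z$ and
\begin{equation}\label{pert}
 \mu+g+A\widehat Z\le4\eps/\widehat Z+4N\widehat Z^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h(s)=3e^{-sA}g$ and $p(\cdot,z)=\int_0^{z^2}h(s)\,ds$ for $0<z\le1$. Then
\[
 Ap(\cdot,z)=3g-h(z^2),\qquad p_z=2zh(z^2),\qquad p_{zz}=2h(z^2)-4z^2Ah(z^2).
\]
By \eqref{semigroup} and $d\le3$, we can choose $c_1$ so that
\[
 0\le p\le Nz^{5/4},\qquad 0\le p_z\le Nz^{1/4},\qquad |p_{zz}|+|\nabla_xp_z|+h(z^2)\le Nz^{-3/4}.
\]
Define $\Psi(x,z)=z+7Nz^{5/4}-p(x,z)$. For $0<z\le\sup Z$ we have
\begin{equation}\label{Psi}
 z\le\Psi\le2z,\qquad 1\le\Psi_z\le2,\qquad \Psi_{zz}\ge Nz^{-3/4}\ge|\nabla_x\Psi_z| .
\end{equation}
On $\overline\Omega\times[\inf Z,\sup Z]$, $\Psi$ is the sum of a smooth function and of an $H^2$-function of $x$ alone. Both have zero normal derivative on $\partial\Omega$. Hence $\widehat Z(x):=\Psi(x,Z(x))$ belongs to $V$, and the chain rule gives
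\begin{align*}
 \dual{A\widehat Z,\zeta}=\dual{AZ,\Psi_z\zeta}
 &-\io\big(\Psi_{zz}|\nabla Z|^2+2\nabla_x\Psi_z\cdot\nabla Z\big)\zeta\\
 &+\io\big(h(Z^2)-3g\big)\zeta
\end{align*}
for $0\le\zeta\in V\cap L^\infty(\Omega)$. Here $\Psi$ and $h$ are evaluated at $z=Z(x)$. By \eqref{Psi} and $\mu\ge0$,
\[
 \dual{AZ,\Psi_z\zeta}\le\io(2\eps/Z+2g)\zeta-\dual{\mu,\zeta},
\]
and
\[
 -\Psi_{zz}|\nabla Z|^2-2\nabla_x\Psi_z\cdot\nabla Z\le NZ^{-3/4}\big(2|\nabla Z|-|\nabla Z|^2\big)\le NZ^{-3/4}.
\]
Therefore $\mu+g+A\widehat Z\le2\eps/Z+2NZ^{-3/4}$. This implies \eqref{pert}, since $\widehat Z\le2Z$.
\end{proof}

Conversely, a bounded solution produces barriers.

\begin{lemma}\label{lem:upper}
Assume $T_*=0$. For every $0<\tau\le1/Q$ there is $Z\in V$ such that
\begin{equation}\label{upper}
 0<\omega(\tau)\le Z,\qquad W(\tau)\le Z\le Q\tau^{1/16},\qquad \teta_0+AZ\le32\tau/Z+Z^{-3/4}.
\end{equation}
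\end{lemma}

\begin{proof}
For every $S>0$, $\teta=1/v$ is bounded on $(S,\infty)\times\Omega$. In particular $\omega(\tau)>0$. By Lemma~\ref{lem:small} we can fix $S\in(0,\tau)$ with $2\|W(S)\|_\infty<\omega(\tau)$. Set
\[
 \gamma(t)=2-t/\tau,\qquad y=\gamma W,\qquad Z_0(x)=\max_{S\le t\le\tau}y(x,t).
\]
Then $W(\tau)\le Z_0\le2W(\tau)$. Since $1\le\gamma\le2$ and $\teta_0\ge0$, \eqref{integrated} gives
\begin{equation}\label{yineq}
 \teta_0+Ay(t)\le\gamma\teta(t)+2F^*(\tau)\qquad\text{for }S\le t\le\tau .
\end{equation}
By Theorem~\ref{known}(b), for a.e.\ $x$ the function $v(x,\cdot)$ is continuous and positive on $[S,\tau]$. The maximum of $y(x,\cdot)$ is not attained at $S$. Thus at any maximum point $y_t=\gamma v-W/\tau\ge0$, and consequently
\begin{equation}\label{atmax}
 \gamma\teta\le\gamma^2\tau/W=\gamma^3\tau/Z_0\le8\tau/Z_0 .
\end{equation}

To pass from \eqref{yineq} to an inequality for $Z_0$, we regularize the maximum. For $\lambda\ge1$ let
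\[
 Z_\lambda=\frac1\lambda\log\int_S^\tau e^{\lambda y}\,dt,\qquad \pi_\lambda=e^{\lambda(y-Z_\lambda)} .
\]
Then $\int_S^\tau\pi_\lambda\,dt=1$ and $\nabla Z_\lambda=\int_S^\tau\pi_\lambda\nabla y\,dt$. For $0\le\zeta\in V\cap L^\infty(\Omega)$,
\[
 \int_S^\tau\dual{Ay,\pi_\lambda\zeta}\,dt=\dual{AZ_\lambda,\zeta}+\lambda\io\zeta\int_S^\tau\pi_\lambda|\nabla y-\nabla Z_\lambda|^2\,dt\ge\dual{AZ_\lambda,\zeta}.
\]
Testing \eqref{yineq} by $\pi_\lambda\zeta$ and integrating in time, we deduce
\[
 \teta_0+AZ_\lambda\le\int_S^\tau\pi_\lambda\gamma\teta\,dt+2F^*(\tau).
\]
As $\lambda\to\infty$, $Z_\lambda\to Z_0$ boundedly a.e. The convergence also holds weakly in $V$, because $|\nabla Z_\lambda|\le2\int_0^\tau|\nabla v|\,dt\in H$. For a.e.\ $x$, the probability measures $\pi_\lambda(x,t)\,dt$ concentrate on the maximum points of $y(x,\cdot)$. Since $\teta$ is bounded, \eqref{atmax} and Fatou's lemma give
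\[
 \teta_0+AZ_0\le8\tau/Z_0+2F^*(\tau).
\]
By Lemma~\ref{lem:small} and \eqref{Fstar}, for $\tau\le1/Q$ we have $Z_0\le1$ and $2c_1\|F^*(\tau)\|_4\le1/10$. Lemma~\ref{lem:pert}, with $\mu=\teta_0$ and $g=2F^*(\tau)$, now provides $Z$.
\end{proof}

\step{Conclusion of the proof}
If $T_*=0$, the function in \eqref{upper} is an $\eps$-barrier for $\teta_0$ with $\eps=32\tau+Q\tau^{1/64}$, which is arbitrarily small.

Conversely, assume that $\teta_0$ has an $\eps$-barrier $Z_\eps$ for every $\eps\in(0,1]$. Testing \eqref{barrier} by $Z_\eps$ gives $\|\nabla Z_\eps\|_2^2+\dual{\teta_0,Z_\eps}\le\eps$, where both terms are nonnegative. By Poincar\'e's inequality,
\[
 \dual{\teta_0,1}\|Z_\eps\|_1\le\eps+c\|\teta_0\|_{V'}\sqrt\eps .
\]
Testing by $(Z_\eps-k)_+$ gives the hypothesis of Lemma~\ref{lem:stamp} with $g=0$. Hence
\begin{equation}\label{barsmall}
 \|Z_\eps\|_\infty\le C(\teta_0)\sqrt\eps .
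\end{equation}
Now fix $\tau>0$. For small $\eps$, Lemma~\ref{lem:pert} applies to $Z_\eps$ with $\mu=\teta_0$ and $g=|\widetilde F|$. It yields an $\eps'$-barrier for $\teta_0+|\widetilde F|$, with $\eps'=4\eps+4N\|2Z_\eps\|_\infty^{1/4}$. By \eqref{barsmall}, $\eps'\le4\tau/9$ when $\eps$ is small enough. Lemma~\ref{lem:lower} gives $\omega(\tau)>0$, and \eqref{omega} gives $T_*\le\tau$. \qed

\subsection{Proof of Theorem~\ref{th:crit}}

\step{Barriers from the linear resolvent}
Assume $\teta_0\in L^1(\Omega)$ and fix $\tau\in(0,1]$. Put $\delta=\sqrt\tau/3$ and $\mu=\teta_0+|\widetilde F|$. For $0<r\le1$ let
\[
 p_r=(r^{-2}+A)^{-1}\mu=\int_0^\infty e^{-s/r^2}e^{-sA}\mu\,ds\ \ge0 .
\]
If $\|p_r\|_\infty\le\delta r$, then $Z=2\delta r-p_r$ takes values in $[\delta r,2\delta r]$, and
\[
 \mu+AZ=p_r/r^2\le\delta/r\le2\delta^2/Z .
\]
Since $2\delta^2\le4\tau/9$, Lemma~\ref{lem:lower} shows that
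\begin{equation}\label{goodscale}
 \|p_r\|_\infty\le\delta r\quad\Longrightarrow\quad\omega(\tau)\ge\delta r .
\end{equation}
It is thus enough to find a single good scale $r$. Let $\eta=\delta/8$ and
\[
 \nu(s)=s^{(1-d)/2}\int_{\{\teta_0>\eta s^{-1/2}\}}\teta_0 .
\]
We split $\teta_0$ at the height $\eta s^{-1/2}$ and use \eqref{semigroup} with $q=\infty,1,6$. For $s\le1$ this gives
\[
 \|e^{-sA}\mu\|_\infty\le\eta s^{-1/2}+cs^{-1/2}\nu(s)+Qs^{-1/4},
\]
while $\|e^{-sA}\mu\|_\infty\le c\|\mu\|_1\le Q$ for $s\ge1$. Therefore
\[
 \frac{\|p_r\|_\infty}r\le\sqrt\pi\,\eta+Q\sqrt r+\mathcal R(r),\qquad
 \mathcal R(r):=\frac cr\int_0^1e^{-s/r^2}\frac{\nu(s)}{\sqrt s}\,ds .
\]
We have $\sqrt\pi\eta\le\delta/4$, and the second term is at most $\delta/2$ for $r\le r_1$, with a suitable $r_1=\tau/Q$. Hence \eqref{goodscale} applies to every $r\le r_1$ such that $\mathcal R(r)\le\delta/4$.

\step{Proof of (a)}
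By Fubini's theorem,
\[
 \int_0^\infty\mathcal R(r)\frac{dr}r\le c\int_0^\infty\nu(s)\frac{ds}s=\frac{2c}{d-1}\,\eta^{1-d}\|\teta_0\|_d^d .
\]
Consequently, $\mathcal R(r)\le\delta/4$ for some $r\in[r_1e^{-L},r_1]$, where $L=c\,\delta^{-d}\|\teta_0\|_d^d$. It follows that
\[
 \omega(\tau)\ge Q^{-1}\tau^{3/2}\exp\big(-c\,\tau^{-d/2}\|\teta_0\|_d^d\big).
\]
For $\tau\le t\le Q(1+\|\teta_0\|_d)$, estimate \eqref{critical} follows from \eqref{omega} and the monotonicity of $\omega$. For larger $t$ it follows from \eqref{absorb}, since $\|P_0\|_\infty\le c\|\teta_0\|_d$.

\step{Local comparison}
The negative statements rely on the following observation. Let $B$ be a ball with $\overline B\subset\Omega$, and let $\psi:(0,\infty)\to(0,\infty)$ be decreasing. Assume that $Z\in V\cap L^\infty(\Omega)$ satisfies $\inf Z>0$ and $\teta_0+AZ\le\psi(Z)$. Let $Y$ be Lipschitz on $\overline B$ and positive a.e. Then
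\begin{equation}\label{compare}
 \teta_0-\Delta Y\ge\psi(Y)\ \text{ in }\mathcal D'(B),\quad \min_{\partial B}Y>\sup Z\quad\Longrightarrow\quad Z\le Y\ \text{ in }B .
\end{equation}
Indeed, $\zeta=(Z-Y)_+$ belongs to $H^1_0(B)$. Testing both inequalities by $\zeta$ gives $\|\nabla\zeta\|_2^2\le\int_B(\psi(Z)-\psi(Y))\zeta\le0$.

\step{Proof of (b)}
Fix a ball $B=B_R(x_0)$ with $\overline B\subset\Omega$. For $\tau,\rho\in(0,1)$ define
\[
 \varrho=(|x-x_0|^2+\rho^2)^{1/2},\qquad Y=\sqrt\tau\,\varrho+\varrho^{4/3},
\]
and take the smooth data
\[
 \chi_0=0,\qquad \teta_0=1+\Delta Y+32\tau/Y+Y^{-3/4}.
\]
We have
\[
 0\le\Delta Y\le d\sqrt\tau/\varrho+c\varrho^{-2/3},\qquad \tau/Y\le\sqrt\tau/\varrho,\qquad Y^{-3/4}\le\min\{\varrho^{-1},\tau^{-3/8}\varrho^{-3/4}\}.
\]
Thus $1\le\teta_0\le c/|x-x_0|$, so that $\EE_0$ is bounded independently of $\tau$ and $\rho$. Moreover,
\begin{equation}\label{normd}
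 \|\teta_0\|_d^d\le c\,\tau^{d/2}\log(2/\rho)+c\,\tau^{-3d/8},
\end{equation}
and $\|\teta_0\|_d\to\infty$ as $\rho\to0$, because of the term $32\tau/Y$.

These data have $T_*=0$. For $\tau$ small, independently of $\rho$, Lemma~\ref{lem:upper} applies and gives $\sup Z<R^{4/3}\le\min_{\partial B}Y$. By \eqref{compare} with $\psi(z)=32\tau/z+z^{-3/4}$, we get $W(\tau)\le Y$ in $B$. Hence $\omega(\tau)\le Y(x_0)\le2\rho$. Since $W(\tau)\ge\int_{\tau/2}^\tau\teta^{-1}dt$,
\[
 \|\teta\|_{L^\infty((\tau/2,\tau)\times\Omega)}\ge\frac{\tau}{4\rho}.
\]
By \eqref{normd}, for all small $\rho$ the right hand side exceeds $\exp(\kappa\tau^{-d/2}\|\teta_0\|_d^d)$, with $\kappa>0$ depending only on $\Omega$ and $B$. Replacing $\tau$ by $2\tau$ proves (b).

\step{Proof of (c)}
If $M^d|\{\teta_0>M\}|\to0$, then $\int_{\{\teta_0>M\}}\teta_0=o(M^{1-d})$. Thus $\nu$ is bounded on $(0,1]$ and $\nu(s)\to0$ as $s\to0$. By dominated convergence, $\mathcal R(r)\to0$ as $r\to0$. Hence \eqref{goodscale} gives $\omega(\tau)>0$ for every $\tau\in(0,1]$, and $T_*=0$ by \eqref{omega}.

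Now let $\teta_0\ge a|x-x_0|^{-1}$ in a ball $B$ centered at $x_0$, with $\overline B\subset\Omega$. The function $Y=a|x-x_0|/(2d)$ satisfies
\[
 \teta_0-\Delta Y\ge\frac{a}{2|x-x_0|}=\frac{a^2}{4d\,Y}\qquad\text{in }B .
\]
If $T_*=0$, Theorem~\ref{th:inst} provides $\eps$-barriers $Z_\eps$. For small $\eps$, \eqref{barsmall} and \eqref{compare} give $Z_\eps\le Y$ in $B$. This contradicts $\inf Z_\eps>0$. \qed

\step{The examples in Remark~\ref{rem:ex}}
The data $1+\mathcal H^{d-1}|_\Sigma$ belong to $V'$ by the trace theorem, and they satisfy $J^*(\teta_0)\le J^*(1)<\infty$.

Let $\Sigma$ be a smooth closed hypersurface, and let $\eps,M>0$. Let $z$ be the increasing solution of $z'=(\eps\log(M/z))^{1/2}$ with $z(0)=Me^{-1/(4\eps)}$. It reaches the value $M$ within a distance $M\sqrt{\pi/\eps}$, and we continue it as a constant. Then $z\in C^1$, $0\le z'\le z'(0)=1/2$ and $-z''\le\eps/(2z)$. For small $M$, the function $Z=z(\operatorname{dist}(\cdot,\Sigma))$ is constant outside a thin tubular neighborhood of $\Sigma$. The jump of $\nabla Z$ across $\Sigma$ cancels the surface measure, so that
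\[
 \teta_0+AZ\le1+C(\Sigma)+\eps/(2Z).
\]
If $M$ is small enough, the right hand side is at most $\eps/Z$. Hence $T_*=0$ by Theorem~\ref{th:inst}.

Finally, let $d=2$ and let $\Sigma$ coincide with $\{x_1x_2=0\}$ near $0\in\Omega$. Near the origin, the function $Y=\frac12(|x_1|+|x_2|)-\frac14|x|$ satisfies
\[
 Y\ge\frac{|x|}4,\qquad \teta_0-\Delta Y\ge\frac1{4|x|}\ge\frac1{16\,Y}.
\]
Since $Y(0)=0$, the argument used for (c) shows that $T_*>0$.

\end{document}
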